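\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, bm, enumitem, hyperref}
\hypersetup{colorlinks, citecolor=blue, urlcolor=blue}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Exa}[equation]{Example}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bG}{\bm{\Gamma}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\iso}{\mathrm{Iso}}
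\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ric}{\mathrm{Ric}}

\title[Convergence of symmetries]{Convergence of symmetries: deformation, rationality, and realization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which Lie algebras occur in equivariant Gromov--Hausdorff limits $(X_i,G_i,p_i)\to(X,G,p)$ under a lower Ricci curvature bound. In the absence of collapse, the Lie algebra of $G$ is a limit of Lie algebras of the same dimension, the $i$-th of which contains the Lie algebra of $G_i$ as an ideal with rational nilpotent quotient. In general this holds modulo small compact subgroups. Conversely, every such limit of Lie algebras is realized by non-collapsing manifolds of bounded curvature.

Rationality is a real restriction: we exhibit a nilpotent Lie algebra of dimension $15$ that never occurs when the groups $G_i$ are discrete.
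\end{abstract}

\maketitle

{
\hypersetup{linkcolor=black}
\tableofcontents
}

\section{Introduction}

Many arguments about lower curvature bounds pass to a limit of isometric actions in the sense of Fukaya \cite{fukaya, fukaya-yamaguchi}. This paper asks which Lie algebras such limits can have.

We consider complete pointed Riemannian $n$-manifolds $(X_i,p_i)$ satisfying $\ric(X_i)\geq-(n-1)$, together with closed subgroups $G_i\leq\iso(X_i)$, such that
\begin{equation}\label{eq:egh}
(X_i,G_i,p_i)\xrightarrow{eGH}(X,G,p).
\end{equation}
The sequence is \emph{non-collapsing} if $\inf_i\vol(B_1(p_i))>0$. Subgroups $K_i\leq G_i$ are \emph{small} if $\sup\{d(hx,x)\mid h\in K_i,\ x\in B_r(p_i)\}\to0$ for each $r>0$. The Lie algebras of $G_i$, $K_i$, $G$ are written $\g_i$, $\kk_i$, $\g$. The following is known.
\begin{enumerate}
\item The group $G$ is a Lie group, by Colding and Naber \cite{colding-naber}.\label{known-lie}
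\item If the orbits $G_i\cdot p_i$ stay bounded, the convergence is given by homomorphisms $G_i\to G$. This goes back to Grove, Karcher, and Ruh \cite{gkr}; see \cite{mrw, harvey}. It fails for unbounded orbits.\label{known-gkr}
\item Without collapse, small subgroups are eventually trivial, by Pan and Rong \cite{pan-rong}, and $\dim(G)\geq\limsup_i\dim(G_i)$, by N\'u\~nez-Zimbr\'on, Santos-Rodr\'iguez, and Zamora \cite{nsz}.\label{known-nss}
\item If the groups $G_i$ are discrete, $\g$ is nilpotent, by Breuillard, Green, and Tao \cite{bgt}. Their nilprogressions have Malcev completions whose structure constants converge to those of $\g$, as shown by Zamora \cite{zamora-ah}; see also Tessera and Tointon \cite{tessera-tointon}. Wang \cite{wang} recently used this to embed discrete groups in connected nilpotent groups that converge to the limit group.\label{known-discrete}
\item For arbitrary $G_i$, Zamora \cite{zamora} proved that $\g$ has an ideal $\h$ such that $\g/\h$ is nilpotent and $\dim(\h)\leq\limsup_i\dim(G_i)$, and that equality can be arranged in the non-collapsing case.\label{known-zamora}
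\end{enumerate}

The conclusion of \eqref{known-zamora} is a necessary condition, and it sees the algebras $\g_i$ only through their dimensions. We replace it by a condition on the brackets that is both necessary and sufficient. A real Lie algebra is called \emph{rational} if its structure constants in some basis are rational.

\begin{Def}\label{def:admissible}
A Lie algebra $\g$ with bracket $\mu$ is an \emph{admissible limit} of a sequence of Lie algebras $\h_i$ if, for large $i$, there are Lie brackets $\mu_i$ on the vector space $\g$ such that
\begin{itemize}
\item $\mu_i\to\mu$, and
\item $(\g,\mu_i)$ has an ideal isomorphic to $\h_i$ with rational nilpotent quotient.
\end{itemize}
\end{Def}

\begin{mainthm}\label{thm:main}
In the situation \eqref{eq:egh}, there are small compact subgroups $K_i$, normal in open subgroups of $G_i$, such that $\g$ is an admissible limit of the sequence $\g_i/\kk_i$. If the sequence $(X_i,p_i)$ is non-collapsing, then $\g$ is an admissible limit of the sequence $\g_i$.
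\end{mainthm}

\begin{mainthm}\label{thm:converse}
Let $\g$ be an admissible limit of a sequence $\h_i$. Then there are a non-collapsing sequence $(X_i,p_i)$ of complete manifolds of dimension $\dim(\g)$ with $|\sec|\leq1$, and closed subgroups $G_i\leq\iso(X_i)$ with Lie algebra $\h_i$ for large $i$, such that the limit group of every convergent subsequence of $(X_i,G_i,p_i)$ has Lie algebra $\g$.
\end{mainthm}

\begin{Rem}\label{rem:recover}
Theorem \ref{thm:main} contains \eqref{known-zamora}. Choose a subsequence along which $\dim(\g_i/\kk_i)$ is constant and equal to its upper limit, and along which the ideals of Definition \ref{def:admissible} converge in the Grassmannian. Their limit $\h$ is an ideal of $\g$, and $\g/\h$ is a limit of nilpotent Lie algebras of its own dimension, so it is nilpotent.
\end{Rem}

\begin{Rem}\label{rem:metric}
Curvature is needed in Theorem \ref{thm:main} only to know that $G$ is a Lie group and that $K_i$ is trivial in the absence of collapse. The first assertion holds for proper metric spaces whenever $G$ is a Lie group. One then reads $\g_i/\kk_i$ as the Lie algebra of the quotient by $K_i$ of the open subgroup in the statement; this quotient is a Lie group.
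\end{Rem}

Irrational nilpotent Lie algebras are often limits of rational ones. For instance, this is true of all algebras of step two. One could therefore hope that rationality disappears in the limit, and that the condition in \eqref{known-zamora} is already sufficient. It is not.

\begin{mainthm}\label{thm:example}
There is a nilpotent Lie algebra $\n$ of dimension $15$ whose bracket is not a limit of brackets of rational nilpotent Lie algebras. For every $k\geq0$, some Lie algebra has a $k$-dimensional ideal with quotient $\n$, and yet is not the Lie algebra of $G$ in any limit \eqref{eq:egh} with $\dim(G_i)\leq k$.
\end{mainthm}

\subsection{Good approximations}
Theorem \ref{thm:main} comes from a result about the groups themselves, stated in the language of \cite{nsz}. For a subset $A$ of a group, $A^m$ is the set of products of $m$ elements of $A$, and $A$ is \emph{symmetric} if $e\in A=A^{-1}$.

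\begin{Def}[\cite{nsz}]\label{def:ga}
Let $G_i$ and $G$ be locally compact Hausdorff groups, with open, symmetric, pre-compact subsets $A_i$ and $A$. Maps $\phi_i:G_i\to G$ are \emph{good approximations} with \emph{regular neighborhoods} $A_i$, $A$ if, for any given $m\in\mathbb N$ and any given subset of $G$ as described below, the following hold for large $i$.
\begin{enumerate}[label=\Roman*]
\item $\phi_i(A_i)$ meets a given non-empty open subset of $A$.
\item $\phi_i(A_i)$ lies in a given open neighborhood of $\overline A$.
\item $\phi_i(gh)^{-1}\phi_i(g)\phi_i(h)$ lies in a given identity neighborhood for all $g,h\in A_i^m$.
\item $\phi_i^{-1}(K)\cap A_i^m\subset A_i$ for a given compact set $K\subset A$.
\item A given identity neighborhood of $G$ contains the image of some identity neighborhood of $G_i$.
\end{enumerate}
We write $g_i\to g$ if $\phi_i(g_i)\to g$ and there is $m$ with $g_i\in A_i^m$ for large $i$. Subgroups $K_i\leq G_i$ are \emph{small} if $K_i\subset A_i$ for large $i$ and $h_i\to e$ for all choices $h_i\in K_i$. The sequence has the \emph{NSS property} if small subgroups are always eventually trivial.
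\end{Def}

The next theorem substitutes for \eqref{known-gkr} when the orbits are unbounded. There may be no useful homomorphism to $G$, but after deforming $G$ the group $G_i$ agrees, on larger and larger scales, with an almost dense closed subgroup.

\begin{Thm}\label{thm:main-good}
Let $\phi_i:G_i\to G$ be good approximations between Lie groups, with the NSS property. Let $\mu$ be the bracket of $\g$, and fix an inner product on $\g$. Along a subsequence, there are Lie brackets $\mu_i\to\mu$, connected Lie groups $L_i$ with Lie algebras $(\g,\mu_i)$, closed subgroups $\Gamma_i\leq L_i$, continuous homomorphisms $\pi_i:\Gamma_i\to G_i$, and numbers $\varepsilon_i\to0$ with the following properties. Here $L_i$ has its left-invariant Riemannian metric and exponential map $\exp_i$.
\begin{enumerate}
\item $\pi_i$ induces an isomorphism of Lie algebras and is injective on $\Gamma_i\cap B_{1/\varepsilon_i}(e)$.
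\item $\Gamma_i$ is $\varepsilon_i$-dense in $L_i$. Its Lie algebra is an ideal of $(\g,\mu_i)$ with rational nilpotent quotient.
\item For $v_1,\dots,v_q\in\g$ and $g_i\in G_i$, one has $g_i\to\exp(v_1)\cdots\exp(v_q)$ if and only if $g_i=\pi_i(\gamma_i)$ for large $i$, with $\gamma_i\in\Gamma_i$ and
\[ d\big(\gamma_i,\exp_i(v_1)\cdots\exp_i(v_q)\big)\to0. \]
\end{enumerate}
\end{Thm}

For discrete $G_i$ this is essentially \eqref{known-discrete}. What is new is that $G_i$ may have positive dimension, so that $L_i$ need not be nilpotent and Malcev's completion is not available. The theorem describes the convergence over the identity component of $G$, and says nothing about the other components.

\subsection{Perfectness and rigidity}
Zamora \cite{zamora} showed that if $\g$ is perfect, then eventually $\dim(\g_i/\kk_i)=\dim(\g)$ and the corresponding connected group has dense commutator subgroup. Control of the brackets gives more.

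\begin{Cor}\label{cor:rigid}
In Theorem \ref{thm:main}, the following hold for large $i$.
\begin{enumerate}
\item If $\g$ is perfect, then $\g_i/\kk_i$ is perfect and has dimension $\dim(\g)$.
\item A Levi factor of $\g$ is isomorphic to a subalgebra of $\g_i$.
\item If $\g$ is semisimple, then $\g_i/\kk_i\cong\g$.
\end{enumerate}
\end{Cor}

Proper geodesic spaces $X_i$ are \emph{almost homogeneous} if there are discrete groups $G_i\leq\iso(X_i)$ with $\operatorname{diam}(X_i/G_i)\to0$. Their pointed limits are nilpotent groups \cite{zamora-ah}. The converse is false.

\begin{Cor}\label{cor:ah}
The simply connected group with Lie algebra $\n$, with any left-invariant Riemannian metric, is not a pointed Gromov--Hausdorff limit of almost homogeneous spaces.
\end{Cor}

\subsection{Strategy}
The proof in \cite{zamora} divides by the connected part of $G_i$ and applies \cite{bgt} to a discrete local quotient. We work in the other direction and enlarge the connected part.

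\textbf{Step 1.} The Gleason Lemmas of \cite{bgt} assign to each element of $G_i$ near the identity a velocity in $\g$, and velocities add under products. This follows the treatment of Hilbert's fifth problem in \cite{hirschfeld} and \cite{bgt}.

\textbf{Step 2.} We start with the simply connected group $L_i=\Gamma_i$ of $\g_i$. If some short elements of $G_i$ are not yet images of short elements of $\Gamma_i$, we choose one, $u$, at the smallest such scale. Since commutators are much shorter than their factors, $u$ normalizes the part already built. Induction on short elements is familiar from \cite{gromov, bgt}.

\textbf{Step 3.} This is the main point. Conjugation by $u$ is defined only on $\Gamma_i$, and we show that it extends \emph{exactly} to an automorphism of $L_i$. The logarithm of this automorphism defines a group $L_i\rtimes\R$ containing $\Gamma_i\rtimes\Z$. After at most $\dim(G)$ repetitions nothing is left to add.

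\begin{Exa}
In the example of \cite[Section 1]{zamora}, $G_i=\R$ converges to $G=\R^2$, with $x+ji^2$ corresponding to $(x,j/i)$ for $j\in\Z$ and $|x|<i^2/2$. Here $u=i^2$, and one step gives $L_i=\R^2$, $\Gamma_i=\R\times\frac1i\Z$, and $\pi_i(x,j/i)=x+ji^2$. The kernel of $\pi_i$ is non-trivial but escapes to infinity.
\end{Exa}

\subsection{Outline}
Sections \ref{sec:prelim} and \ref{sec:lie} collect quoted results and uniform estimates for Lie groups. Step 1 is Section \ref{sec:velocity}, and Steps 2 and 3 are Section \ref{sec:construction}. Theorems \ref{thm:main-good} and \ref{thm:main} are proved in Section \ref{sec:properties}, Theorem \ref{thm:converse} in Section \ref{sec:converse}, Theorem \ref{thm:example} in Section \ref{sec:example}, and the corollaries in Section \ref{sec:corollaries}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and standard facts}
Group commutators are $[g,h]=ghg^{-1}h^{-1}$. We identify $\R^a$ with the span of the first $a$ standard basis vectors $e_1,\dots,e_a$ of $\R^m$. The \emph{norm} of a bracket on a Euclidean space is $\max\{|[y,z]|:|y|,|z|\leq1\}$.

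In a simply connected Lie group, the connected subgroup tangent to an ideal is closed and simply connected, and the quotient is simply connected. A discrete central subgroup of a connected Lie group is finitely generated. By Malcev's theorem \cite[Chapter II]{raghunathan}, a simply connected nilpotent Lie group has a discrete cocompact subgroup if and only if its Lie algebra is rational. In that case the exponential of a rational form is a dense subgroup, and each of its finite subsets is contained in a discrete cocompact subgroup.

\subsection{Properties of good approximations}

\begin{Thm}[\cite{nsz}; see also {\cite[Section 5]{zamora}}]\label{thm:quoted}
Suppose that \eqref{eq:egh} holds for proper metric spaces and closed groups of isometries. Then the associated maps $\phi_i:G_i\to G$ are good approximations, with regular neighborhoods for which the two meanings of ``small'' agree. If $G$ is a Lie group, there are small compact subgroups $K_i$, normal in $O_i:=\langle A_i\rangle$, such that $O_i/K_i$ is a Lie group for large $i$ and the compositions of $\phi_i$ with sections $O_i/K_i\to O_i$ are good approximations with the NSS property.
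\end{Thm}

\subsection{Escape norm}
Given an open symmetric set $B_i\subset G_i$, an element $g\in G_i$, and $x\in\g_i$, put
\[ \|g\|:=\frac1{\min\{j\geq1\mid g^j\notin B_i\}},\qquad p(x):=\frac1{\inf\{t>0\mid\exp(tx)\notin B_i\}}, \]
with the value $0$ if the set is empty. Thus $\|g\|<1/M$ if and only if $g,\dots,g^M\in B_i$. Also $\|g^{-1}\|=\|g\|$ and $\|\exp(x)\|\leq p(x)$.

The first three inequalities below are the Gleason Lemmas \cite[Theorem 8.1]{bgt}, in the form given in \cite{carolino} and \cite[Theorem 7.1]{nsz}. The other assertions are from \cite{nsz}. They are all recalled in \cite[Sections 2 and 4]{zamora}.

\begin{Thm}\label{thm:gleason}
Let $\phi_i:G_i\to G$ be good approximations between Lie groups, with the NSS property. Fix an inner product on $\g$, and let $B=\exp(B_r(0))$ with $r$ sufficiently small. There are open symmetric sets $B_i\subset A_i$ such that $B_i$, $B$ are regular neighborhoods and $\phi_i^{-1}(K)\cap A_i\subset B_i$ for each compact $K\subset B$ and large $i$. Moreover, there is $C_0\geq1$ such that for large $i$:
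\begin{enumerate}[label=(G\arabic*)]
\item $\|g_1\cdots g_j\|\leq C_0(\|g_1\|+\dots+\|g_j\|)$ for all $j$ and all $g_1,\dots,g_j\in G_i$;
\item $\|ghg^{-1}\|\leq C_0\|h\|$ for $g,h\in B_i^{10}$;
\item $\|[g,h]\|\leq C_0\|g\|\|h\|$ for $g,h\in B_i^{10}$;
\item there is a norm $p'$ on the vector space $\g_i$ with $p\leq p'\leq2C_0\,p$.
\end{enumerate}
\end{Thm}

\subsection{Ultrafilters}\label{sec:ultra}
Fix a non-principal ultrafilter $\alpha$ on $\mathbb N$. In Sections \ref{sec:velocity}--\ref{sec:properties} we usually omit the index $i$. An element $g\in G_i$ then stands for a sequence $(g_i)$, and likewise for numbers, vectors, and brackets. A statement about sequences means that it holds for $\alpha$-almost every $i$, and $\lim$ is the limit along $\alpha$. Objects independent of $i$ are called \emph{fixed}; elements of $G$ and $\g$ are always fixed. If a statement holds for all sequences of elements, then for almost every $i$ it holds for all elements, since otherwise counterexamples could be assembled into a sequence.

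We write $s=O(t)$ if $|s|\leq Ct$ for some fixed $C$, and $s=o(t)$ if $|s|\leq\varepsilon t$ for every fixed $\varepsilon>0$. If $s=O(t)$ and $t=O(s)$, we write $s\asymp t$. For positive $s,t$, exactly one of $s=o(t)$, $s\asymp t$, $t=o(s)$ holds. A \emph{scale} is a positive sequence $s=o(1)$.

\section{Quantitative Lie theory}\label{sec:lie}

Let $V$ be a Euclidean space with a Lie bracket of norm at most $C$, where $C\geq1$. Let $L$ be the simply connected group, with its left-invariant metric. In this section, constants and the meaning of ``small'' depend only on $C$ and on the number $q$ of factors.

By Dynkin's form of the Baker--Campbell--Hausdorff formula, small vectors satisfy $\exp(y_1)\cdots\exp(y_q)=\exp(y_1*\dots*y_q)$, where
\begin{equation}\label{eq:bch}
y_1*\dots*y_q=\sum_ay_a+\frac12\sum_{a<b}[y_a,y_b]+\sum_{j\geq3}P_j.
\end{equation}
Here $P_j$ is a universal linear combination of brackets $[y_{a_1},[y_{a_2},\dots,y_{a_j}]\cdots]$, and the absolute values of its coefficients add up to at most $M(q)^j$. So on a small ball the series is uniformly Lipschitz in the vectors and depends continuously on the bracket. The commutator
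\[ c(y,z):=y*z*(-y)*(-z) \]
equals $[y,z]$ plus brackets of length at least $3$, each involving both $y$ and $z$.

\begin{Lem}\label{lem:chart}
There is $\rho_0=\rho_0(C)>0$ such that $\exp$ is $2$-bi-Lipschitz from $\{|y|\leq\rho_0\}$ onto a set containing $B_{\rho_0/2}(e)$. Also, in any connected group with this Lie algebra,
\begin{equation}\label{eq:right}
d(gx,hx)\leq e^{C\,d(x,e)}\,d(g,h).
\end{equation}
\end{Lem}

\begin{proof}
After left translation, the differential of $\exp$ at $y$ is $(1-e^{-\ad_y})/\ad_y$. For small $\rho_0$ it is within $1/10$ of the identity on $\{|y|\leq4\rho_0\}$. Suppose two points of this ball have the same exponential. Then $e^{\ad_y}=e^{\ad_z}$, so $\ad_y=\ad_z$. Thus $y-z$ is central and $\exp(y-z)=e$. The connected center of $L$ is a vector group, so $y=z$. The first assertion now follows by lifting minimizing curves to this ball. The second follows from $\|\Ad_{x^{-1}}\|\leq e^{Cd(x,e)}$.
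\end{proof}

\begin{Lem}\label{lem:ultralimit}
Let $\mu_i$ be Lie brackets of bounded norm on $V$, with simply connected groups $L_i$ and ultralimit $\mu$. The metric ultralimit $L_\alpha$ of $(L_i,e)$, with termwise multiplication, is a connected Lie group with Lie algebra $(V,\mu)$.
\end{Lem}

\begin{proof}
By left invariance and \eqref{eq:right}, multiplication and inversion are well defined and continuous on $L_\alpha$. This space is geodesic, hence connected. By Lemma \ref{lem:chart}, the map $y\mapsto(\exp_i y)_i$ is a homeomorphism from a small ball onto an identity neighborhood. It carries the product \eqref{eq:bch} of $\mu$ to the product of $L_\alpha$.
\end{proof}

The point of the next lemma is that its errors are proportional to $\eta$.

\begin{Lem}\label{lem:defect}
Let $F:V\to V$ be linear with $\|F\|\leq2$. Put $E(y,z):=F[y,z]-[Fy,Fz]$ and $\eta:=\max\{|E(y,z)|:|y|,|z|\leq1\}$. There is a constant $C'$ such that, for small vectors,
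\begin{align}
|F(y_1*\dots*y_q)-Fy_1*\dots*Fy_q|&\leq C'\eta\,(|y_1|+\dots+|y_q|)^2,\label{eq:defect-1}\\
|Fc(y,z)-c(Fy,Fz)-E(y,z)|&\leq C'\eta\,|y||z|(|y|+|z|).\label{eq:defect-2}
\end{align}
\end{Lem}

\begin{proof}
We have $F[y,w]-[Fy,w']=E(y,w)+[Fy,Fw-w']$. By induction on $j$, an iterated bracket $P$ of length $j\geq2$ therefore satisfies
\[ |FP(y_1,\dots,y_j)-P(Fy_1,\dots,Fy_j)|\leq(j-1)(2C)^{j-2}\,\eta\,|y_1|\cdots|y_j|. \]
Sum this over the terms of \eqref{eq:bch} of length at least $2$ for \eqref{eq:defect-1}, and over the terms of $c(y,z)$ of length at least $3$ for \eqref{eq:defect-2}.
\end{proof}

\begin{Lem}\label{lem:log}
If $F$ is a Lie algebra automorphism with $\|F-\Id\|\leq1/10$, then $\log F$ is a derivation.
\end{Lem}

\begin{proof}
Let $Y$ be the operator induced by $\log F$ on bilinear maps $V\times V\to V$. Then $\|Y\|\leq3\|\log F\|<\log2$, so $Y$ is a power series in $e^Y-\Id$ without constant term. Since $e^Y$ fixes the bracket, $Y$ annihilates it.
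\end{proof}

\section{Velocities of short elements}\label{sec:velocity}

From here to the end of the proof of Theorem \ref{thm:main-good}, we assume its hypotheses and use Theorem \ref{thm:gleason} and the conventions of Section \ref{sec:ultra}. We take $r$ small and rescale the inner product, so that $B=\exp\{|v|<1\}$, the map $\exp$ is injective on $\{|v|\leq3\}$, and $\overline B^2$ contains no non-trivial subgroup.

Let $\bF$ be the group of sequences lying in $B_i^m$ for some fixed $m$. By II and III, the formula $\phi(g):=\lim\phi_i(g_i)$ defines a homomorphism $\phi:\bF\to G$. By I, II, and IV, we have $B\subset\phi(\bF)$ and, for $g\in\bF$,
\begin{equation}\label{eq:phi}
\phi(g)\in B\ \Longrightarrow\ g\in B_i\ \Longrightarrow\ \phi(g)\in\overline B.
\end{equation}
For a scale $s$, put
\[ \bI:=\{g:\|g\|=o(1)\},\qquad\bI_s:=\{g:\|g\|=O(s)\}. \]
These are subgroups of $\bF$, by (G1).

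\begin{Lem}\label{lem:escape}
\begin{enumerate}
\item Let $M\in\mathbb N$ be fixed and $g\in\bF$. If $\|g\|<1/M$, then $\phi(g)=\exp(v)$ with $|v|\leq1/M$. If $\phi(g)=\exp(v)$ with $|v|<1/M$, then $\|g\|<1/M$. In particular $\bI=\ker\phi$.
\item For each large $i$, every identity neighborhood of $G_i$ contains $\{g:\|g\|<\delta\}$ for some $\delta>0$. In particular, $\|g\|=0$ only for $g=e$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) If $\|g\|<1/M$, then $\phi(g)=\exp(v)$ with $|v|\leq1$, and $\exp(jv)\in\overline B$ for $j\leq M$. Injectivity of $\exp$ gives $j|v|\leq1$ by induction on $j$. The second claim is \eqref{eq:phi} applied to $g,\dots,g^M$.

(2) Consider subgroups $H_i\subset B_i^2$ and elements $h_i\in H_i$. Any accumulation point of $\phi_i(h_i)$ generates a subgroup inside $\overline B^2$, so it is $e$. By IV the groups $H_i$ are small, hence eventually trivial. So for large $i$ the compact set $\overline{B_i}\subset B_i^2$ contains no non-trivial subgroup. For such an $i$, a sequence in $G_i$ whose escape norms tend to $0$ can accumulate only at elements with all powers in $\overline{B_i}$. It therefore converges to $e$.
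\end{proof}

\begin{Pro}\label{pro:velocity}
For each scale $s$ there is a homomorphism $\ell_s:\bI_s\to(\g,+)$ such that, for $g\in\bI_s$ and integer sequences $j$:
\begin{enumerate}
\item if $js=O(1)$, then $g^j\in\bF$ and $\phi(g^j)=\exp\big(\lim(js)\,\ell_s(g)\big)$;
\item $|\ell_s(g)|=\lim\|g\|/s$;
\item if $t$ is a scale and $js=O(t)$, then $g^j\in\bI_t$ and $\ell_t(g^j)=\lim(js/t)\,\ell_s(g)$.
\end{enumerate}
\end{Pro}

\begin{proof}
Put $\beta=\lim\|g\|/s$. If $js=O(1)$, then $j$ is a sum of boundedly many integers of absolute value less than $1/\|g\|$, so $g^j\in\bF$. Since $\|g^j\|\leq C_0|j|\|g\|$, Lemma \ref{lem:escape} shows that $\phi(g^j)$ depends only on $\tau=\lim js$, and that the resulting homomorphism $\R\to G$ is continuous at $0$. So it equals $\tau\mapsto\exp(\tau v)$ for some $v$. Setting $\ell_s(g):=v$ gives (1).

By \eqref{eq:phi}, $\exp(\tau v)\in\overline B$ whenever $|\tau|\beta<1$, so $|v|\leq\beta$. If $\beta>0$, take $j=1/\|g\|$. Then $g^j\notin B_i$, so $\exp(v/\beta)\notin B$ and $|v|\geq\beta$. This proves (2). Claim (3) follows by applying (1) to the powers of $g^j$.

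It remains to prove additivity. Let $g,h\in\bI_s$ and $j=\lfloor\tau/s\rfloor$, with $\tau>0$ fixed and small. At most $j^2$ exchanges of adjacent letters turn the word $g^jh^j$ into $(gh)^j$. Each exchange multiplies the word on the right by a conjugate of $[h^{-1},g^{-1}]$. The conjugating element is a subword, which lies in $B_i$ by (G1). Hence (G1)--(G3) give
\[ \|(g^jh^j)^{-1}(gh)^j\|\leq C_0^3j^2\|g\|\|h\|. \]
The limit of the right side is at most a constant times $\tau^2$. By Lemma \ref{lem:escape},
\[ \exp(-\tau\ell_s(h))\exp(-\tau\ell_s(g))\exp(\tau\ell_s(gh)) \]
is within a constant times $\tau^2$ of $e$. Differentiate at $\tau=0$.
\end{proof}

\begin{Pro}\label{pro:connected}
The dimension of $G_i$ is a fixed number $k\leq\dim(\g)$. One can identify $\g_i$ with $\R^k$ so that its bracket has norm $O(1)$ and, for a fixed injective linear map $T:\R^k\to\g$, every scale $s$, and every $x=O(s)$,
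\begin{equation}\label{eq:connected}
\exp(x)\in\bI_s\quad\text{and}\quad\ell_s(\exp x)=\lim Tx/s.
\end{equation}
\end{Pro}

\begin{proof}
First suppose that $s=p(x)$ is a scale. As $B_i$ is open, $\exp(x/s)\notin B_i$. This element is $\exp(x)^{\lfloor1/s\rfloor}$ times an element of $\bI$, so $\exp(\ell_s(\exp x))\notin B$. Together with $\|\exp x\|\leq p(x)$ and Proposition \ref{pro:velocity}(2), this gives
\begin{equation}\label{eq:norms-agree}
\lim\|\exp x\|/p(x)=1.
\end{equation}

For $p(x)=O(1)$ and any scale $s$, put $\lambda(x):=\ell_s(\exp sx)$. In the same way, $\phi(\exp\tau x)=\exp(\tau\lambda(x))$ for fixed $\tau\in\R$. So $\lambda$ is independent of $s$ and homogeneous, and $|\lambda(x)|=\lim p(x)$ by \eqref{eq:norms-agree}. Given $x$ and $y$, choose each term of $s$ so small that $\exp(sx)\exp(sy)=\exp(s(x+y))\exp(z)$ with $p(z)=o(s)$. Applying $\ell_s$ shows that $\lambda$ is additive.

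For fixed $q\leq\dim(\g_i)$, Auerbach's lemma and (G4) give $e_1,\dots,e_q\in\g_i$ with
\[ \max_a|t_a|\leq p'\Big(\sum_at_ae_a\Big)\leq\sum_a|t_a|\qquad\text{for all }t_1,\dots,t_q\in\R. \]
The vectors $\lambda(e_a)$ are then linearly independent, so $q\leq\dim(\g)$. Thus $\dim(\g_i)$ is a fixed number $k$. Take $q=k$, identify $\g_i$ with $\R^k$ by this basis, and put $Te_a:=\lambda(e_a)$. Then $|x|\asymp p(x)$, and $\lambda(x)=\lim Tx$ for $x=O(1)$. This is \eqref{eq:connected}.

Finally, given unit vectors $x,y$, choose each term of $s$ so small that $[\exp sx,\exp sy]=\exp(z)$ with $z=o(1)$ and $|z-s^2[x,y]|\leq s^2$. By \eqref{eq:norms-agree} and (G3), $|z|\asymp\|\exp z\|=O(s^2)$. Hence $[x,y]=O(1)$. Apply this to vectors that realize the norm of the bracket.
\end{proof}

\section{Construction of the enveloping groups}\label{sec:construction}

We now add directions to $\g_i=\R^k$, one at a time. All the data below depend on $i$, except for $m$ and the vectors $w_a$.

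\begin{Def}\label{def:frame}
A \emph{frame} of rank $m\geq k$ consists of the following.
\begin{enumerate}[label=(F\arabic*)]
\item A Lie bracket on $\R^m$ of norm $O(1)$, containing $\g_i=\R^k$ as an ideal, with $[e_a,e_b]\in\R^{a-1}$ for $k<a<b\leq m$. The spaces $\R^a$, $k\leq a\leq m$, are then ideals, and their simply connected groups satisfy $L^a=L^{a-1}\rtimes\exp(\R e_a)$.
\item Scales $s_{k+1},\dots,s_m$ with $s_a=O(s_{a+1})$. Putting $\gamma_a:=\exp(s_ae_a)$ and $\Gamma^k:=L^k$, we require inductively that $\gamma_a$ normalize $\Gamma^{a-1}$, and we set $\Gamma^a:=\Gamma^{a-1}\rtimes\langle\gamma_a\rangle$. This is a closed subgroup of $L^a$ with identity component $L^k$.
\item A continuous homomorphism $\pi:\Gamma^m\to G_i$ inducing the identity of $\g_i$, with $\pi(\gamma_a)\in\bI_{s_a}$. We require that the vectors $w_a:=\ell_{s_a}(\pi\gamma_a)$ extend $T$ to an injective linear map $T:\R^m\to\g$ by $Te_a=w_a$.
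\end{enumerate}
\end{Def}

For $k\leq a\leq m$, put $\vv^a:=T(\R^a)$ and
\[ \bG^a:=\{\exp(y)\in\Gamma^a: y\in\R^a,\ y=o(1)\},\qquad\bN^a:=\pi(\bG^a). \]
These last two sets are groups, by \eqref{eq:bch}. For $\gamma=\exp(y)\in\bG^m$ the vector $y=\log\gamma$ is unique, by Lemma \ref{lem:chart}, and we write $|\gamma|:=|y|$.

\begin{Lem}\label{lem:frame}
Every frame has the following properties.
\begin{enumerate}
\item Each $\gamma\in\bG^m$ has the form $\exp(x)\gamma_{k+1}^{j_{k+1}}\cdots\gamma_m^{j_m}$, where $x\in\R^k$ and $\log\gamma=x+\sum_aj_as_ae_a+O(|\gamma|^2)$.
\item If $s$ is a scale and $\gamma\in\bG^m$ satisfies $|\gamma|=O(s)$, then $\pi\gamma\in\bI_s$ and
\begin{equation}\label{eq:linear}
\ell_s(\pi\gamma)=\lim T(\log\gamma)/s.
\end{equation}
In particular $\|\pi\gamma\|\asymp|\gamma|$, and $\pi:\bG^m\to\bN^m\leq\bI$ is an isomorphism.
\item $L^m=\Gamma^m\cdot\exp([0,s_{k+1}]e_{k+1})\cdots\exp([0,s_m]e_m)$. Hence, if $t$ is a scale with $s_a=o(t)$ for all $a$, and $y\in\R^m$ is $O(1)$, there is $\delta\in\bG^m$ with $\log\delta=ty+o(t)$.
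\end{enumerate}
\end{Lem}

\begin{proof}
(1) For $m>k$, the last coordinate of $\log\gamma$ is the image of $\gamma$ in $L^m/L^{m-1}=\R$, so it equals $j_ms_m$ with $j_m$ an integer. Then $\gamma\gamma_m^{-j_m}\in\bG^{m-1}$ has logarithm $\log\gamma-j_ms_me_m+O(|\gamma|^2)$. Proceed by induction.

(2) In (1), both $x$ and all $j_as_a$ are $O(s)$. Apply $\ell_s\circ\pi$ to the factors, using \eqref{eq:connected} and Proposition \ref{pro:velocity}(3). For the last sentence take $s=|\gamma|$ and use Proposition \ref{pro:velocity}(2).

(3) Each element of $L^a$ can be written as $\gamma_a^j\,l\exp(\tau e_a)$ with $l\in L^{a-1}$ and $0\leq\tau\leq s_a$. Induction gives the product formula. Apply it to $\exp(ty)$ and use \eqref{eq:bch}.
\end{proof}

\begin{Def}
A frame of rank $m$ is \emph{reduced} if
\begin{enumerate}[label=(R\arabic*)]
\item for $k<a\leq m$, every $g$ with $\|g\|=o(s_a)$ belongs to $\bN^{a-1}$;
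\item for every scale $t$, one has $\ell_t(\bI_t)\cap\vv^m=\ell_t(\bI_t\cap\bN^m)$.
\end{enumerate}
\end{Def}

The inclusion $\supset$ in (R2) always holds, by \eqref{eq:linear}. The natural homomorphism $L^k\to G_i$ defines a frame of rank $k$, which is reduced by \eqref{eq:connected}. The next lemma identifies the first scale that a frame misses.

\begin{Lem}\label{lem:threshold}
For each frame there are a fixed number $\kappa$ and a positive sequence $\sigma$ such that:
\begin{enumerate}
\item each $g\in G_i$ with $\|g\|<\sigma$ equals $\pi(\exp y)$ for some $y$ with $\exp(y)\in\Gamma^m$ and $|y|\leq\kappa\|g\|$;
\item if $\sigma=o(1)$, there is $g_0\notin\bN^m$ with $\|g_0\|=\sigma$.
\end{enumerate}
\end{Lem}

\begin{proof}
Choose $\kappa>0$ with $2|y|\leq\kappa|Ty|$ for all $y\in\R^m$. By \eqref{eq:linear}, $|\gamma|\leq\kappa\|\pi\gamma\|$ for every $\gamma\in\bG^m$. For each $i$, let $N_i$ be the set of $g\in G_i$ that can be written as in (1). Then an element of $\bI$ belongs to $\bN^m$ exactly when it belongs to $N_i$ for almost every $i$.

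Let $\sigma_i:=\inf\{\|g\|:g\in G_i\setminus N_i\}$, or $1$ if $N_i=G_i$. If $\sigma_i=0$ for almost every $i$, Lemma \ref{lem:escape}(2) gives $x_i\in\g_i$ with $|x_i|<1/i$ and $\exp(x_i)\notin N_i$. This contradicts $\bN^k\subset\bN^m$. So $\sigma>0$. Since non-zero escape norms are reciprocals of integers, the infimum is attained when $\sigma_i<1$.
\end{proof}

\begin{Pro}\label{pro:extend}
A reduced frame of rank $m$ with $\sigma=o(1)$ extends to a reduced frame of rank $m+1$.
\end{Pro}

\begin{proof}
Put $s:=\sigma$ and let $g_0$ be as in Lemma \ref{lem:threshold}. We use repeatedly that
\begin{equation}\label{eq:short}
\|g\|<s\ \Longrightarrow\ g\in\bN^m.
\end{equation}
By (R1) and $g_0\notin\bN^m$, we have $s_a=O(s)$ for all $a$.

\medskip
\noindent\textbf{Choice of the new element.}
Let $\Lambda:=\ell_s(\bI_s)$, a subgroup of $\g$. By \eqref{eq:short}, $\ker\ell_s\subset\bN^m$. So (R2) gives $\ell_s^{-1}(\vv^m)\subset\bN^m$, and hence $\ell_s(g_0)\notin\vv^m$.

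The group $\Lambda\cap\vv^m$ contains $\vv^k$. It also contains a positive multiple of each $w_a$, namely the image of $\pi(\gamma_a)^{\lceil s/s_a\rceil}$. So it is cocompact in $\vv^m$, and bounded subsets of the image $\overline\Lambda\subset\g/\vv^m$ lift to bounded subsets of $\Lambda$. By \eqref{eq:short}, elements of $\Lambda$ of length less than $1$ lie in $\vv^m$. Lifts of distinct elements of $\overline\Lambda$ are thus at distance at least $1$. It follows that $\overline\Lambda$ is discrete, and it is non-trivial.

Choose $u\in\bI_s$ so that $w:=\ell_s(u)$ projects to a shortest non-zero element of $\overline\Lambda$. Then $w\notin\vv^m$ and
\begin{equation}\label{eq:primitive}
\Lambda\cap(\vv^m+\R w)=(\Lambda\cap\vv^m)+\Z w.
\end{equation}

\medskip
\noindent\textbf{Conjugation by $u$.}
For $g\in\bI$, (G3) gives $\|[u^{\pm1},g]\|=O(s\|g\|)=o(s)$. By \eqref{eq:short}, $u$ normalizes $\bN^m$. So there is an automorphism $f$ of the group $\bG^m$ with
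\[ \pi(f(\gamma))=u\,\pi(\gamma)\,u^{-1}. \]
Since $\pi$ is injective on $\bG^m$, we have $f(\gamma^j)=f(\gamma)^j$ for every integer sequence $j$ with $j|\gamma|=o(1)$. As $\pi(f(\gamma)\gamma^{-1})=[u,\pi\gamma]$, Lemma \ref{lem:frame}(2) and \eqref{eq:bch} give
\begin{equation}\label{eq:f-close}
\log f(\gamma)-\log\gamma=O(s|\gamma|).
\end{equation}

Define a linear map $F:\R^m\to\R^m$ by
\[ F|_{\R^k}:=\Ad_u,\qquad F(s_ae_a):=\log f(\gamma_a)\quad(k<a\leq m). \]
If $x\in\R^k$ and both $x$ and $Fx$ are $o(1)$, then $f(\exp x)=\exp(Fx)$, again by injectivity of $\pi$. Apply \eqref{eq:f-close} to the $\gamma_a$ and to sufficiently small multiples of $e_1,\dots,e_k$. This gives
\begin{equation}\label{eq:F-close}
\|F-\Id\|=O(s).
\end{equation}
For $a>k$ we have $\|[u,\pi\gamma_a]\|=o(s_a)$, so $f(\gamma_a)\gamma_a^{-1}\in\bG^{a-1}$ by (R1). As $\R^{a-1}$ is an ideal, \eqref{eq:bch} gives
\begin{equation}\label{eq:triangular}
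(F-\Id)\R^a\subset\R^{a-1}\quad(k<a\leq m),\qquad F\R^k=\R^k.
\end{equation}

\medskip
\noindent\textbf{$F$ is an automorphism that extends $f$.}
Let $E$ and $\eta$ be as in Lemma \ref{lem:defect}. Write $\gamma\in\bG^m$ as in Lemma \ref{lem:frame}(1). Then
\begin{align*}
\log\gamma&=x*(j_{k+1}s_{k+1}e_{k+1})*\dots*(j_ms_me_m),\\
\log f(\gamma)&=Fx*F(j_{k+1}s_{k+1}e_{k+1})*\dots*F(j_ms_me_m).
\end{align*}
So \eqref{eq:defect-1} yields
\begin{equation}\label{eq:f-F}
\log f(\gamma)-F\log\gamma=O(\eta|\gamma|^2).
\end{equation}
Let $y,z$ be members of the orthogonal basis $se_1,\dots,se_k,s_{k+1}e_{k+1},\dots,s_me_m$, and take $\gamma=[\exp y,\exp z]\in\bG^m$. Then $\log\gamma=c(y,z)=O(|y||z|)$. Since $f$ is a homomorphism, $\log f(\gamma)=c(Fy,Fz)$. Combining \eqref{eq:f-F} with \eqref{eq:defect-2},
\[ |E(y,z)|=O\big(\eta|y|^2|z|^2+\eta|y||z|(|y|+|z|)\big)=o(\eta|y||z|). \]
As $E$ is bilinear, this means $\eta=o(\eta)$. Therefore $\eta=0$ for almost every $i$. So $F$ is a Lie algebra automorphism, and \eqref{eq:f-F} says that $\log f(\gamma)=F\log\gamma$ on $\bG^m$.

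\medskip
\noindent\textbf{The new frame.}
By \eqref{eq:F-close} and Lemma \ref{lem:log}, $D:=s^{-1}\log F$ is a derivation of norm $O(1)$. Extend the bracket to $\R^{m+1}$ by $[e_{m+1},y]:=Dy$. Then (F1) follows from \eqref{eq:triangular}.

Put $s_{m+1}:=s$. Conjugation by $\gamma_{m+1}=\exp(se_{m+1})$ is the automorphism of $L^m$ with differential $F$. It preserves $L^k$, and it agrees with $f$ on $\bG^m$. Thus it and its inverse send each of $\gamma_{k+1},\dots,\gamma_m$ into $\Gamma^m$. These finitely many elements and $L^k$ generate $\Gamma^m$, so (F2) holds.

The two homomorphisms $\gamma\mapsto\pi(\gamma_{m+1}\gamma\gamma_{m+1}^{-1})$ and $\gamma\mapsto u\pi(\gamma)u^{-1}$ agree on $L^k$, where they have the same differential, and on each $\gamma_a$. So they agree on $\Gamma^m$, and $\pi$ extends to $\Gamma^{m+1}$ by $\pi(\gamma_{m+1}):=u$. Since $w_{m+1}=w\notin\vv^m$, (F3) holds.

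The new case of (R1) is \eqref{eq:short}. For (R2), let $t$ be a scale. If $t=o(s)$, then $\bI_t\subset\bN^m$ and there is nothing to prove. If $t\asymp s$, then $\ell_t$ is a positive multiple of $\ell_s$, and the claim follows from \eqref{eq:primitive} and (R2) for the old frame. If $s=o(t)$, then $\ell_t(\bI_t\cap\bN^{m+1})$ is all of $\vv^{m+1}$, by Lemma \ref{lem:frame}(2) and (3).
\end{proof}

\section{Properties of the enveloping groups}\label{sec:properties}

The rank of a frame is at most $\dim(\g)$, by (F3). So repeated use of Proposition \ref{pro:extend} ends with a frame for which $\lim\sigma>0$. We fix it and write $L$, $\Gamma$, $\bG$ for $L^m$, $\Gamma^m$, $\bG^m$.

\begin{Lem}\label{lem:rational}
The group $\Gamma$ is $o(1)$-dense in $L$, and $\R^m/\R^k$ is rational and nilpotent.
\end{Lem}

\begin{proof}
Density is Lemma \ref{lem:frame}(3), and nilpotency follows from (F1). The subgroup $\Gamma/L^k$ of the simply connected nilpotent group $L/L^k$ is discrete and cocompact. Malcev's theorem gives rationality.
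\end{proof}

\begin{Lem}\label{lem:compatible}
There is a fixed $\rho>0$ such that, whenever $|y|\leq\rho$ and $\exp(y)\in\Gamma$,
\[ \pi(\exp y)\in B_i\quad\text{and}\quad\phi(\pi(\exp y))=\exp(T\lim y). \]
Every fixed vector of $\R^m$ of length less than $\rho$ is $\lim y$ for some such $y$.
\end{Lem}

\begin{proof}
Take $\rho$ so small that \eqref{eq:bch} and Lemma \ref{lem:chart} apply on $\{|y|\leq2\rho\}$, and $\rho\|T\|<1$. Choose a scale $t=1/j$, with $j$ an integer sequence, such that $s_a=o(t)$ for all $a$. Given any $y$ with $|y|\leq\rho$, Lemma \ref{lem:frame}(3) provides $\delta\in\bG$ with $\log\delta=ty+o(t)$. Then $\delta^j=\exp(y+o(1))\in\Gamma$, which proves the last assertion. By \eqref{eq:linear} and Proposition \ref{pro:velocity}(1), $\phi(\pi\delta^j)=\exp(T\lim y)$.

If $\exp(y)\in\Gamma$, then $\delta^{-j}\exp(y)\in\bG$, and $\pi$ maps this element into $\bI=\ker\phi$. So $\pi(\exp y)\in\bF$ and the formula holds. By \eqref{eq:phi}, $\pi(\exp y)\in B_i$.
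\end{proof}

\begin{Lem}\label{lem:bracket}
Let $\nu$ be the ultralimit of the brackets on $\R^m$. Then $T:(\R^m,\nu)\to\g$ is an isomorphism of Lie algebras.
\end{Lem}

\begin{proof}
Let $v,v'\in\R^m$ be fixed and small. Write them as $\lim y$ and $\lim y'$ with $\exp(y),\exp(y')\in\Gamma$. Then $\lim(y*y')$ is the product $v*_\nu v'$ for the bracket $\nu$. Lemma \ref{lem:compatible} gives
\[ \exp(Tv)\exp(Tv')=\exp\big(T(v*_\nu v')\big). \]
Comparing quadratic terms shows that $T$ preserves brackets.

Fix $M\in\mathbb N$ with $1/M<\lim\sigma$ and $\kappa/M\leq\rho$. If $v\in\g$ and $|v|<1/M$, then $\exp(v)=\phi(g)$ with $\|g\|<1/M$, by Lemma \ref{lem:escape}. By Lemmas \ref{lem:threshold} and \ref{lem:compatible}, $\exp(v)=\exp(T\lim y)$ with $|y|\leq\rho$. Hence $v=T\lim y$, and $T$ is onto.
\end{proof}

The map $\pi$ may still have non-trivial kernel at bounded distance from $e$. We remove it by a central quotient, as is done for discrete groups in \cite{wang}.

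\begin{Lem}\label{lem:kernel}
There is a discrete central subgroup $Z\leq L$, contained in $\ker\pi$, such that every $\zeta\in\ker\pi$ with $d(\zeta,e)=O(1)$ belongs to $Z$.
\end{Lem}

\begin{proof}
Let $\mathbf Z$ be the group of sequences $\zeta\in\ker\pi$ with $d(\zeta,e)=O(1)$. For $\zeta\in\mathbf Z$ and $\gamma\in\bG$, the commutator $[\zeta,\gamma]$ lies in $\bG$, by \eqref{eq:right}. It is in $\ker\pi$, so it is trivial. Thus $\Ad_\zeta$ fixes $\log\gamma$. Such logarithms include a basis of $\R^m$, so $\zeta$ is central in $L$.

If $\zeta=\exp(y)\in\mathbf Z$ with $|y|\leq\rho$, then $\lim y=0$ by Lemma \ref{lem:compatible}, so $\zeta\in\bG$ and $\zeta=e$. Hence $\mathbf Z$ embeds as a discrete central subgroup of the connected Lie group $L_\alpha$ of Lemma \ref{lem:ultralimit}. It is therefore finitely generated. For each $i$, let $Z$ be generated by the $i$-th terms of a finite generating set. It is discrete because $\ker\pi$ is.
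\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main-good}]
Identify $\R^m$ with $\g$ through $T$, and let $\mu_i$ be the resulting brackets. Changing a fixed inner product changes distances by a fixed factor, so its choice is immaterial. Let $L_i:=L/Z$ and $\Gamma_i:=\Gamma/Z$, and let $\pi_i$ be induced by $\pi$. By Lemma \ref{lem:kernel}, the distance from $e$ to the other elements of $\ker\pi_i$ has ultralimit $\infty$.

We have established finitely many statements for almost every $i$, and finitely many ultralimits. So we can pass to a subsequence on which the statements hold for all $i$ and the ultralimits are ordinary limits. By Lemmas \ref{lem:rational}--\ref{lem:kernel} and \ref{lem:threshold}, we obtain $\mu_i\to\mu$, assertions (1) and (2), and fixed $\rho,\kappa,\sigma_0>0$ such that:
\begin{enumerate}[label=(\alph*)]
\item for $|y|\leq\rho$ with $\exp_i(y)\in\Gamma_i$, we have $\pi_i(\exp_iy)\in B_i$, and the distance from $\phi_i(\pi_i(\exp_iy))$ to $\exp(y)$ tends to $0$ uniformly in $y$;
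\item each $g\in G_i$ with $\|g\|<\sigma_0$ is $\pi_i(\exp_iy)$ with $\exp_i(y)\in\Gamma_i$ and $|y|\leq\kappa\|g\|$.
\end{enumerate}
For the uniformity in (a), apply Lemma \ref{lem:compatible} to vectors that nearly maximize this distance.

We prove (3) first for the empty product. If $g_i\to e$, then each fixed power of $g_i$ also converges to $e$, and so eventually lies in $B_i$. Thus $\|g_i\|\to0$, and (b) gives the required $\gamma_i$. The converse follows from (a) and Lemma \ref{lem:chart}.

In general, split the $v_a$ into equal parts so that all are small. Choose $y_{i,a}\to v_a$ with $\exp_i(y_{i,a})\in\Gamma_i$, and put $\gamma_i':=\exp_i(y_{i,1})\cdots\exp_i(y_{i,q})$. By \eqref{eq:right}, the distance from $\gamma_i'$ to $\exp_i(v_1)\cdots\exp_i(v_q)$ tends to $0$. By (a) and III, $\pi_i(\gamma_i')\to\exp(v_1)\cdots\exp(v_q)$. Now apply the case of the empty product to $\pi_i(\gamma_i')^{-1}g_i$.
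\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Remark \ref{rem:metric}]
By \cite{colding-naber}, or by hypothesis, $G$ is a Lie group. Take $K_i\trianglelefteq O_i$ from Theorem \ref{thm:quoted}. In the non-collapsing case $K_i$ is eventually trivial \cite{pan-rong}.

Let $\delta_i\in[0,\infty]$ be the infimum of $\|\nu-\mu\|$ over the Lie brackets $\nu$ on $\g$ that have an ideal isomorphic to the Lie algebra of $O_i/K_i$ with rational nilpotent quotient. Theorem \ref{thm:main-good} applies to every subsequence of $O_i/K_i$, and gives a further subsequence along which $\delta_i\to0$. Hence $\delta_i\to0$.
\end{proof}

\section{Realization of admissible limits}\label{sec:converse}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Let $\mu_i\to\mu$ be as in Definition \ref{def:admissible}. Choose an inner product on $\g$ for which all these brackets have norm at most $1/10$. Let $X_i=L_i$ be the simply connected group of $(\g,\mu_i)$ with its left-invariant metric, and let $p_i=e$. Koszul's formula gives $|\nabla_vw|\leq\frac3{20}|v||w|$ for left-invariant fields, so $|\sec|\leq1$. By Lemma \ref{lem:chart}, the sequence is non-collapsing.

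Let $H_i\trianglelefteq L_i$ be the connected subgroup tangent to the ideal $\h_i$. Then $N_i:=L_i/H_i$ is simply connected and nilpotent, with rational Lie algebra; give it the quotient metric. In the exponential of a rational form, choose a finite set $S$ that generates a cocompact subgroup $\Delta$, and a compact set $K\subset N_i$ with $N_i=\Delta K$. Enlarge $S$, within the same dense subgroup, so that its $1/i$-neighborhood contains $K$. By Malcev's theorem, $S$ now generates a discrete $1/i$-dense subgroup of $N_i$. Its preimage $G_i\leq L_i$ is closed and $1/i$-dense, and has Lie algebra $\h_i$. Acting by left translations, it is a closed subgroup of $\iso(X_i)$.

Suppose a subsequence of $(X_i,G_i,p_i)$ converges to $(X,G,p)$, and take $\alpha$ concentrated on it. Then $X$ is the group $L_\alpha$ of Lemma \ref{lem:ultralimit}, and $G$ consists of the ultralimits of sequences $g_i\in G_i$ with $d(g_i,e)$ bounded. By density, these are exactly the left translations of $L_\alpha$. By \eqref{eq:right}, the resulting isomorphism $G\cong L_\alpha$ is a homeomorphism. So $G$ has Lie algebra $(\g,\mu)$.
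\end{proof}

\section{A nilpotent Lie algebra with no rational approximation}\label{sec:example}

The algebra $\n$ is filiform. We use the coordinates for filiform algebras developed by Vergne \cite{vergne} and Millionschikov \cite{millionschikov}. Graded filiform algebras of the type below are studied in \cite{bkt}, and Ancochea and Goze \cite{ancochea-goze} constructed rigid Lie algebras without rational forms from filiform nilradicals. We do not claim that $\n$ itself is new, or that $15$ is the least possible dimension. What we need is that \emph{every} nearby nilpotent bracket, graded or not, is irrational.

\subsection{Coordinates}
On $\R^{15}$, with $e_j:=0$ for $j>15$, consider skew-symmetric brackets
\begin{equation}\label{eq:filiform}
[e_1,e_j]=e_{j+1},\qquad[e_j,e_l]=\sum_{s\geq-1}c^s_{j,l}\,e_{j+l+s}\qquad(j,l\geq2).
\end{equation}
The coefficient $c^s_{j,l}$ is defined for $j+l+s\leq15$. The map $\ad_{e_1}$ is a derivation exactly when $c^s_{j,l}=c^s_{j+1,l}+c^s_{j,l+1}$ for $j+l+s\leq14$. By Pascal's rule, this holds if and only if
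\begin{equation}\label{eq:pascal}
c^s_{j,l}=\sum_{j\leq a\leq(j+l-1)/2}(-1)^{a-j}\binom{l-a-1}{a-j}c^s_{a,a+1}\qquad(j<l).
\end{equation}
We name the free parameters of the three lowest weights:
\[ z_a:=c^{-1}_{a,a+1},\quad y_a:=c^0_{a,a+1}\quad(2\leq a\leq7),\qquad x_a:=c^1_{a,a+1}\quad(2\leq a\leq6). \]
The rest of the Jacobi identity is the vanishing, for $2\leq j<l<q$ and $j+l+q+r\leq15$, of
\[ J^r_{jlq}:=\sum_{s+s'=r}\big(c^s_{l,q}\,c^{s'}_{j,l+q+s}-c^s_{j,q}\,c^{s'}_{l,j+q+s}+c^s_{j,l}\,c^{s'}_{q,j+l+s}\big). \]
Since $\ad_{e_1}$ is a derivation, $J^r_{j,l,q+1}=J^r_{jlq}-J^r_{j+1,l,q}-J^r_{j,l+1,q}$. So it suffices to check the cases $q=l+1$.

If all $z_a$ and $y_a$ vanish, the equations of this kind with $r=2$ are, by \eqref{eq:pascal},
\begin{equation}\label{eq:four}
\begin{aligned}
J^2_{234}&=3x_2x_4-4x_3^2+3x_3x_4=0,\\
J^2_{245}&=3x_2x_5-5x_3x_4-2x_3x_5+10x_4^2-4x_4x_5=0,\\
J^2_{345}&=4x_3x_5-2x_3x_6-5x_4^2+6x_4x_5-x_4x_6=0,\\
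J^2_{256}&=3x_2x_6-6x_3x_5-5x_3x_6+21x_4x_5-20x_5^2+5x_5x_6=0.
\end{aligned}
\end{equation}
They are homogeneous. Normalize $x_3=1$, and put $t:=x_4$ and $Q:=4-5t-4t^2$. If $t(t+2)Q\neq0$, the first three equations say
\[ x_2=\frac4{3t}-1,\qquad x_5=\frac{5t^2(1-2t)}Q,\qquad x_6=\frac{5t^3(3-8t)}{(t+2)Q}, \]
and then
\begin{equation}\label{eq:polynomial}
J^2_{256}=\frac{10\,t^3(2t-1)(6t-1)(7t^2-20t+8)}{(t+2)Q^2}.
\end{equation}
Put $\theta:=\sqrt{11}$. The root $t=(10-2\theta)/7$ of the last factor has $t(t+2)Q\neq0$, and gives the solution
\[ \xi=(x_2,\dots,x_6)=\Big(\frac{2+\theta}3,\ 1,\ \frac{10-2\theta}7,\ \frac{62-18\theta}{35},\ \frac{136-44\theta}{35}\Big). \]
Define $\n$ by \eqref{eq:filiform} and \eqref{eq:pascal}, with these values of $x_a$ and with $c^s=0$ for $s\neq1$. Only $r=2$ then contributes to the Jacobi identity, so $\n$ is a Lie algebra by \eqref{eq:four}. It is nilpotent because brackets raise the index.

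\subsection{Nearby brackets}

\begin{Lem}\label{lem:nearby}
Consider a Lie bracket of the form \eqref{eq:filiform} with $z_2=0$. If $(x_2,\dots,x_6)$ is close enough to $\xi$, then all $z_a$ and $y_a$ vanish, and $x_4/x_3=(10-2\theta)/7$.
\end{Lem}

\begin{proof}
Suppose $3\leq a\leq7$ and $z_2=\dots=z_{a-1}=0$. Then $c^{-1}_{2,a}=c^{-1}_{2,a+1}=0$, and \eqref{eq:pascal} gives
\[ 0=J^{-2}_{2,a,a+1}=z_a\,c^{-1}_{2,2a}=(-1)^a(a-1)z_a^2. \]
So all $z_a$ vanish, as in \cite{vergne}. We now have the equations
\begin{align*}
J^0_{234}&=2y_2y_4-3y_3^2+y_3y_4=0,\\
J^0_{245}&=(2y_2-y_3-y_4)y_5-4y_3y_4+6y_4^2=0,\\
J^0_{345}&=3(y_3+y_4)y_5-4y_4^2=0,\\
J^1_{234}&=2x_4y_2+(x_4-7x_3)y_3+3(x_2+x_3)y_4=0.
\end{align*}

Assume $y_4\neq0$. The third equation gives $y_3+y_4\neq0$. Eliminating $y_2$ and $y_5$ from the second one by means of the first and third leaves
\[ 4(3y_3^2-2y_3y_4-y_4^2)=3(y_3+y_4)(4y_3-6y_4), \]
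that is, $y_3=7y_4$. Then $y_2=70y_4$, and $J^1_{234}=(3x_2-46x_3+147x_4)y_4$. At $\xi$ the first factor is $166-41\theta\neq0$, a contradiction.

Thus $y_4=0$. The first equation gives $y_3=0$, and the fourth gives $y_2=0$. Next we use three more equations, each simplified by the vanishing of the preceding unknowns:
\begin{align*}
J^1_{245}&=(3x_2-2x_3-4x_4)\,y_5,\\
J^1_{345}&=-(2x_3+x_4)\,y_6,\\
J^1_{356}&=(x_4+x_5-2x_3)\,y_7.
\end{align*}
At $\xi$ the expressions in parentheses are $(15\theta-40)/7$, $(24-2\theta)/7$, and $(42-28\theta)/35$. None is zero, so $y_5=y_6=y_7=0$.

Therefore \eqref{eq:four} holds, and $x_4/x_3$ is a root of \eqref{eq:polynomial} close to $(10-2\theta)/7$. Since the roots are isolated, it equals this number.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Suppose that brackets $\nu_i$ of rational nilpotent Lie algebras converge to the bracket of $\n$. Bases contained in a rational form are dense among all bases. So after changes of basis tending to the identity, we may assume that $\nu_i$ has rational structure constants in the standard basis. Keep $e_1,e_2$, and redefine $e_{j+1}:=\nu_i(e_1,e_j)$ for $2\leq j\leq14$. For large $i$ this is a rational change of basis, again tending to the identity.

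Let $C^1\supset C^2\supset\cdots$ be the lower central series of $\nu_i$. By nilpotency, $\dim C^a\leq15-a$ for $2\leq a\leq15$. Since $C^a$ contains $e_{a+1},\dots,e_{15}$, these vectors span it. From $\nu_i(C^a,C^b)\subset C^{a+b}$ it follows that $\nu_i$ has the form \eqref{eq:filiform}. Its parameter $z_2$ is rational and tends to $0$. Replacing $e_2$ by $e_2-z_2e_1$ preserves the form \eqref{eq:filiform} and makes $z_2=0$. The parameters $x_a$ are now rational and converge to $\xi$. This contradicts Lemma \ref{lem:nearby}.

For the second assertion, let $\g:=\R^k\rtimes\n$, where $e_1$ acts as the identity and $e_2,\dots,e_{15}$ act as zero. Suppose $\g$ is the Lie algebra of $G$ in \eqref{eq:egh}, with $\dim(G_i)\leq k$. By Theorem \ref{thm:main} and Remark \ref{rem:recover}, along a subsequence the ideals $\h_i\trianglelefteq(\g,\mu_i)$ converge to an ideal $\h$ with $\dim(\h)\leq k$ and $\g/\h$ nilpotent. Since $\R^k$ lies in every term of the lower central series of $\g$, we have $\h=\R^k$. So $\n$ is a linear complement of $\h_i$ for large $i$. The brackets of $(\g,\mu_i)/\h_i$, transferred to this complement, converge to the bracket of $\n$. They are rational and nilpotent, which contradicts the first assertion.
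\end{proof}

\section{Proofs of corollaries}\label{sec:corollaries}

\begin{proof}[Proof of Corollary \ref{cor:rigid}]
Let $\mu_i\to\mu$ be given by Theorem \ref{thm:main}, and let $\h_i\cong\g_i/\kk_i$ be the corresponding ideals.

(1) Surjectivity of the linear map $\mu:\Lambda^2\g\to\g$ is an open condition. So $(\g,\mu_i)$ is perfect for large $i$. Its nilpotent quotient is then zero, and $\h_i=(\g,\mu_i)$.

(2) Let $\iota:\mathfrak s\to\g$ be the inclusion of a Levi factor. We recall the argument for the stability of semisimple subalgebras \cite{page-richardson}. For a linear map $f:\mathfrak s\to\g$, put $R_i(f)(x,y):=\mu_i(fx,fy)-f[x,y]$. By Whitehead's lemma, the space of $2$-cochains of $\mathfrak s$ with values in $\g$ is the sum of the coboundaries and a complement $W$ on which the differential $d$ is injective. For the bracket $\mu$, the derivative of this expression at $f=\iota$ is the coboundary map. So the implicit function theorem gives $f_i\to\iota$ with $R_i(f_i)\in W$.

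Let $d_i$ be defined by the same formula as $d$, with $\mu_i(f_ix,\cdot)$ in place of the action of $x$. The Jacobi identities give $d_iR_i(f_i)=0$. As $d_i\to d$, it is injective on $W$ for large $i$. Hence $R_i(f_i)=0$, and $f_i$ embeds $\mathfrak s$ in $(\g,\mu_i)$. The image is perfect, so it lies in $\h_i$. By Levi's theorem, it lifts from $\g_i/\kk_i$ to $\g_i$.

(3) Here $\mathfrak s=\g$, so $f_i$ is an isomorphism onto $\h_i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ah}]
Call this Riemannian group $N$, and suppose it is such a limit. Along a subsequence, the discrete groups $G_i$ converge to a closed transitive subgroup $G\leq\iso(N)$ \cite{fukaya-yamaguchi}, which is a Lie group. By Theorem \ref{thm:main} and Remark \ref{rem:metric}, $\g$ is a limit of rational nilpotent Lie algebras. So the identity component of $G$ is nilpotent, and it is transitive because $N$ is connected. By Wilson's theorem \cite{wilson}, the only connected nilpotent transitive subgroup of $\iso(N)$ is the group of left translations. Thus $\g\cong\n$, contrary to Theorem \ref{thm:example}.
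\end{proof}

\end{document}
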